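\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assA*}{Assumption A}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lip}{\mathrm{Lip}(1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Euler--Maruyama bounds for stable SDEs from a single jump]
{Euler--Maruyama bounds for the invariant measure of stable SDEs: a short proof from a single jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

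\begin{abstract}
Chen, Deng, Schilling and Xu bounded the Wasserstein-$1$ error of two Euler--Maruyama schemes for a dissipative SDE with $\alpha$-stable noise ($1<\alpha<2$), uniformly in time. Their rates in the step size $\eta$ are $\eta^{2/\alpha-1}$ for Pareto innovations and $\eta^{1-\epsilon}$ for stable innovations. We give a short, self-contained proof of both results under the same assumptions, and we remove the $\epsilon$. The proof freezes all of the noise except one jump. Averaging over that jump yields both the smoothing and the exponential contraction of the semigroup. No Malliavin calculus, heat kernel estimate, reflection coupling or Meyn--Tweedie theory is used.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\in(1,2)$ and let $(Z_t)_{t\ge0}$ be the L\'evy process in $\R^d$ with $\E\,\e^{\mathrm{i}\langle u,Z_t\rangle}=\e^{-t|u|^\alpha}$. Its L\'evy measure has the form $\nu(\dif z)=C_{d,\alpha}|z|^{-d-\alpha}\,\dif z$. This note concerns the stochastic differential equation (SDE)
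\begin{equation}\label{SDE}
  \dif X_t=b(X_t)\,\dif t+\dif Z_t,\qquad X_0=x,
\end{equation}
and two of its Euler--Maruyama discretizations with step size $\eta$:
\begin{align}
  Y_0&=x, & Y_{k+1}&=Y_k+\eta b(Y_k)+Z_{(k+1)\eta}-Z_{k\eta},\label{EMs}\\
  \tilde Y_0&=x, & \tilde Y_{k+1}&=\tilde Y_k+\eta b(\tilde Y_k)+\eta^{1/\alpha}\tilde Z_{k+1}/\sigma.\label{EMp}
\end{align}
Here the $\tilde Z_k$ are independent with the Pareto density $\alpha\sigma_{d-1}^{-1}|z|^{-d-\alpha}\one_{\{|z|>1\}}$, the number $\sigma_{d-1}$ is the area of the unit sphere, and $\sigma^\alpha=\alpha/(\sigma_{d-1}C_{d,\alpha})$. With this value of $\sigma$,
\begin{equation}\label{xi}
  \xi:=\tilde Z_1/\sigma\quad\text{has the law}\quad\one_{\{|z|>1/\sigma\}}\,\nu(\dif z).
\end{equation}
Our goal is an elementary proof of the long-time error bounds which Chen, Deng, Schilling and Xu \cite{CDSX} obtained for these schemes.

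\subsection{Motivation, contribution and method}

The proof in \cite{CDSX} writes the global error as a telescoping sum of one-step errors. To add these up, one has to know that the semigroup $P_t$ of \eqref{SDE} smooths Lipschitz functions for small $t$ and contracts them for large $t$. In \cite{CDSX} the smoothing is proved, in two ways, by Malliavin calculus and Zhang's time change \cite{Z13}. The contraction is quoted from a coupling theorem of J.~Wang \cite{W16}, and the invariant measures are handled by Meyn--Tweedie theory.

The later treatments known to us also obtain smoothing and contraction by separate methods. Chen, Jin, Xiao and Xu \cite{CJXX} follow the same route for decreasing step sizes. Dang and Zhu \cite{DZ} consider noise with independent stable coordinates and combine Malliavin calculus on Poisson space with an adaptation of \cite{W16}; in that setting they reach the rate $\eta$ when $b$ has three bounded derivatives. Chen, Xu, Zhang and Zhang \cite{CXZZ} obtain the rate $\eta^{1/\alpha}$ for Lipschitz coefficients and multiplicative noise. They replace Malliavin calculus by known heat kernel estimates, and they quote the contraction.

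We derive both properties from the single identity
\[
  P_tf(x)=\E\big[\big((f\circ F)*\phi_\rho\big)(G(x))\big].
\]
Here $G$ and $F$ are the solution maps of \eqref{SDE} before and after one distinguished jump. The conditional density $\phi_\rho$ of that jump is a smooth bump whose random width $\rho$ is of order $t^{1/\alpha}$. Smoothing follows by letting derivatives fall on the bump, and contraction follows because two nearby bumps overlap. We also shorten the one-step estimates. Only first moments enter, and this removes the loss $\eta^{-\epsilon}$ for the scheme \eqref{EMs}.

Several ideas are borrowed. The telescoping sum, the Lyapunov function, and the use of Dynkin's formula to compare Pareto and stable noise are those of \cite{CDSX}. Ordering the jumps by scale is the idea behind the LePage series \cite{LWZ}. F.-Y.~Wang \cite{W11a,W11b} used jumps with an absolutely continuous law to obtain gradient estimates and couplings for linear drift. The overlap argument is Doeblin's, and overlapping jump laws also underlie the coupling of Luo and Wang \cite{LW}.

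Only textbook facts are used without proof: basic properties of $Z$ (scaling, positivity of its density, It\^o's formula, the L\'evy--It\^o construction), smooth dependence of an ODE on its initial value, and the Krylov--Bogoliubov theorem.

\subsection{Notation}

We write $P_tf(x)=\E f(X_t^x)$, $Qf(x)=\E f(Y_1^x)$ and $\tilde Qf(x)=\E f(\tilde Y_1^x)$, where the superscript is the starting point. Under the assumption below, these operators map Lipschitz functions to Lipschitz functions. The set of real $1$-Lipschitz functions on $\R^d$ is $\Lip$. For probability measures with a first moment,
\[
  W_1(\mu_1,\mu_2)=\sup_{h\in\Lip}|\mu_1(h)-\mu_2(h)|.
\]
We need two kinds of seminorms,
\[
  \|f\|_*=\|\nabla f\|_\infty+\|\nabla^2f\|_\infty,
  \qquad
  \omega_r(f)=\sup_{|x-y|\le r}|f(x)-f(y)|,
\]
where derivatives are measured in operator norm. Let $\cD$ be the class of real or vector valued $\mathcal{C}^2$ functions on $\R^d$ with $\|f\|_*<\infty$. It contains the weight $V(x)=(1+|x|^2)^{1/2}$.

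\subsection{Assumptions and main results}

We work under the hypothesis of \cite{CDSX}.

\begin{assA*}
The drift $b:\R^d\to\R^d$ is $\mathcal{C}^2$, and for some $\theta_1,\theta_2>0$ and $\theta_3,K\ge0$ we have $\|\nabla b\|_\infty\le\theta_2$, $\|\nabla^2b\|_\infty\le\theta_3$ and
\begin{equation}\label{diss}
  \langle b(x)-b(y),x-y\rangle\le-\theta_1|x-y|^2+K,\qquad x,y\in\R^d.
\end{equation}
\end{assA*}

From now on Assumption A is in force, and
\[
  0<\eta<\min\{1,\ \theta_1/\theta_2^2,\ 1/\theta_1\}.
\]
The letters $C$ and $\lambda$ stand for positive constants that depend only on $\theta_1,\theta_2,\theta_3,K,\alpha,d$ and $|b(0)|$. The invariant probability measures of $X$, $Y$ and $\tilde Y$ are called $\mu$, $\mu_\eta$ and $\tilde\mu_\eta$; see Proposition~\ref{inv}.

\begin{theorem}\label{main}
The Pareto scheme \eqref{EMp} satisfies
\begin{enumerate}
\item $W_1\big(\mathrm{law}(X^x_{N\eta}),\mathrm{law}(\tilde Y^x_N)\big)\le C(1+|x|)\,\eta^{2/\alpha-1}$ for all $N\ge1$ and $x\in\R^d$;
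\item $W_1(\mu,\tilde\mu_\eta)\le C\eta^{2/\alpha-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
The stable scheme \eqref{EMs} satisfies
\begin{enumerate}
\item $W_1\big(\mathrm{law}(X^x_{N\eta}),\mathrm{law}(Y^x_N)\big)\le C(1+|x|)\,\eta$ for all $N\ge1$ and $x\in\R^d$;
\item $W_1(\mu,\mu_\eta)\le C\eta$.
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.2 and 1.3 of \cite{CDSX}. There, the first parts require in addition $\eta<\theta_1/(8\theta_2^2)$, and the stable scheme has the slower rate $\eta^{1+1/\alpha-1/\beta}$, with weight $1+|x|^\beta$, for $\beta\in[1,\alpha)$.
\end{remark}

Section~\ref{sec:main} deduces both theorems from three lemmas. The first of these carries the main difficulty and is proved in Section~\ref{sec:jump}. Appendix~\ref{app:inv} proves the proposition below. Appendix~\ref{app:OU}, which is not needed for the theorems, checks that neither rate can be improved.

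\subsection{An auxiliary proposition}

\begin{proposition}\label{inv}
We have $Q^kV\le CV$ and $\tilde Q^kV\le CV$ for all $k\ge0$. Each of $X$, $Y$ and $\tilde Y$ has exactly one invariant probability measure, and $\mu(V)+\mu_\eta(V)+\tilde\mu_\eta(V)\le C$.
\end{proposition}

Its proof relies on the three lemmas of the next section. None of their proofs uses the proposition.

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{sec:main}

\subsection{Auxiliary lemmas}

The first lemma combines smoothing and contraction.

\begin{lemma}\label{regular}
If $h\in\Lip$ and $t>0$, then $P_th\in\cD$ and
\[
  \|P_th\|_*\le C(1+t^{-1/\alpha})\,\e^{-\lambda t}.
\]
\end{lemma}

The other two lemmas bound the error made in one step. They rest on Dynkin's formula for $Z$: if $g\in\cD$, then
\begin{equation}\label{dynkin}
\begin{gathered}
  \E g(y+Z_t)-g(y)=\int_0^t\E\,\cA g(y+Z_s)\,\dif s,\\
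  \cA g(w):=\frac12\int_{\R^d}[g(w+z)+g(w-z)-2g(w)]\,\nu(\dif z).
\end{gathered}
\end{equation}
The local martingale in It\^o's formula is a true martingale here, because $g$ is Lipschitz and $\int\min\{|z|,|z|^2\}\,\nu(\dif z)<\infty$. The same integral gives $|\cA g|\le C\|g\|_*$, and hence
\begin{equation}\label{small}
  |\E g(y+Z_t)-g(y)|\le Ct\|g\|_*.
\end{equation}

\begin{lemma}\label{noise}
For $f\in\cD$ and $h\in\Lip$,
\[
  |Qf-\tilde Qf|\le C\eta^{2/\alpha}\|f\|_*,\qquad|Qh-\tilde Qh|\le C\eta^{1/\alpha}.
\]
\end{lemma}

\begin{proof}
The two innovations are distributed as $\eta^{1/\alpha}Z_1$ and $\eta^{1/\alpha}\xi$. Since $Z_1$ and $\xi$ are integrable, the second bound follows.

For the first, fix $x$ and put $g(z)=f(x+\eta b(x)+\eta^{1/\alpha}z)$, so that $m:=\|\nabla^2g\|_\infty\le\eta^{2/\alpha}\|f\|_*$. The region $|z|\le1/\sigma$ contributes at most $Cm$ to $\cA g(w)$ in absolute value. By \eqref{xi}, the remaining region contributes exactly $\E[g(w+\xi)-g(w)]$. As $|g(w+\xi)-g(w)-g(\xi)+g(0)|\le m|w||\xi|$, we get
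\[
  \big|\cA g(w)-\E[g(\xi)-g(0)]\big|\le Cm(1+|w|).
\]
Inserting this into \eqref{dynkin} with $y=0$ and $t=1$ yields
\[
  |Qf(x)-\tilde Qf(x)|=|\E g(Z_1)-\E g(\xi)|\le Cm\int_0^1(1+\E|Z_s|)\,\dif s\le Cm.\qedhere
\]
\end{proof}

\begin{lemma}\label{drift}
For $f\in\cD$ and $h\in\Lip$,
\[
  |P_\eta f-Qf|\le C\eta^2\|f\|_*V,\qquad|P_\eta h-Qh|\le C\eta V.
\]
\end{lemma}

\begin{proof}
Fix $x$ and put $y=x+\eta b(x)$. Then $Y_1=y+Z_\eta$ and $X_\eta=Y_1+D_1+D_2$, where
\[
  D_1=\int_0^\eta[b(X_s)-b(x+Z_s)]\,\dif s,\qquad
  D_2=\int_0^\eta[b(x+Z_s)-b(x)]\,\dif s.
\]
Gronwall's inequality gives $|X_s-x-Z_s|\le\e^{\theta_2}\int_0^\eta|b(x+Z_r)|\,\dif r$ for $s\le\eta$. This, and \eqref{small} applied to $b$, show that
\begin{equation}\label{D}
  \E|D_1|\le C\eta^2V(x),\qquad|\E D_2|\le C\eta^2.
\end{equation}
Set $M=\frac12|Z_\eta|+\frac1{2\eta}\int_0^\eta|Z_s|\,\dif s$. Then $|Z_\eta|\le2M$, $|D_2|\le2\theta_2\eta M$ and $\E M\le C$. Hence $\E|X_\eta-Y_1|\le C\eta V(x)$, which proves the second bound.

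Since $|\nabla f(y+z)-\nabla f(y)|\le2\|f\|_*\min\{1,|z|\}$, the mean value inequality gives
\begin{equation}\label{taylor}
  |f(Y_1+D_2)-f(Y_1)-\nabla f(y)\cdot D_2|\le C\eta\|f\|_*\min\{M,M^2\}.
\end{equation}
The function $\psi(r)=\sqrt{1+r^2}-1$ is convex, and $\min\{r,r^2\}\le3\psi(r)$ for $r\ge0$. By Jensen's inequality for the average defining $M$, and by \eqref{small},
\[
  \E\min\{M,M^2\}\le3\sup_{s\le\eta}\E\psi(|Z_s|)=3\sup_{s\le\eta}\,[\E V(Z_s)-V(0)]\le C\eta.
\]
Take expectations in \eqref{taylor} and note that $\nabla f(y)$ is not random. We obtain
\[
  |\E f(X_\eta)-\E f(Y_1)|\le\|f\|_*\big(\E|D_1|+|\E D_2|+C\eta^2\big),
\]
and \eqref{D} completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}

Let $(\cQ,\pi,\varepsilon)$ be either $(\tilde Q,\tilde\mu_\eta,\eta^{2/\alpha-1})$ or $(Q,\mu_\eta,\eta)$. Since $\eta\le\eta^{1/\alpha}\le\eta^{2/\alpha-1}$, Lemmas~\ref{noise} and~\ref{drift} give in both cases
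\[
  |(P_\eta-\cQ)f|\le C\varepsilon\eta\|f\|_*V,\qquad|(P_\eta-\cQ)h|\le C\varepsilon V
\]
for $f\in\cD$ and $h\in\Lip$. In the telescoping sum
\[
  P_{N\eta}h-\cQ^Nh=\sum_{k=0}^{N-1}\cQ^{N-1-k}(P_\eta-\cQ)P_{k\eta}h
\]
we use the second estimate for $k=0$ and the first for $k\ge1$. As $\cQ^jV\le CV$ for all $j$, Lemma~\ref{regular} yields
\begin{equation}\label{global}
\begin{aligned}
  |P_{N\eta}h-\cQ^Nh|
  &\le C\varepsilon V\Big(1+\eta\sum_{k\ge1}\|P_{k\eta}h\|_*\Big)\\
  &\le C\varepsilon V\Big(1+\int_0^\infty(1+t^{-1/\alpha})\e^{-\lambda t}\,\dif t\Big)\le C\varepsilon V.
\end{aligned}
\end{equation}
Here we used that the integrand is decreasing and that $\alpha>1$. This is part (1) of both theorems.

For part (2), the invariance of $\pi$ and $\mu$ gives
\[
  \pi(h)-\mu(h)=\pi(\cQ^Nh-P_{N\eta}h)+\big[\pi(P_{N\eta}h)-\mu(P_{N\eta}h)\big].
\]
By \eqref{global} and Proposition~\ref{inv}, the first term has modulus at most $C\varepsilon$. The bracket has modulus at most $\|P_{N\eta}h\|_*(\pi(V)+\mu(V))$, which tends to $0$ as $N\to\infty$.\qed

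\section{A single jump and the proof of Lemma \ref{regular}}\label{sec:jump}

\subsection{The flow associated with the SDE \eqref{SDE}}

As the noise is additive, \eqref{SDE} can be solved path by path. For a c\`adl\`ag path $z$ and $t\ge s$, define $\Phi_{s,t}=\Phi^z_{s,t}$ by
\[
  \Phi_{s,t}(x)=x+\int_s^tb(\Phi_{s,u}(x))\,\dif u+z_t-z_s.
\]
Thus $X^x_t=\Phi^Z_{0,t}(x)$. Picard iteration shows that $\Phi$ is jointly measurable in $(z,s,t,x)$. After subtracting $z_t-z_s$, the equation is an ODE, so $\Phi_{s,t}$ is $\mathcal{C}^2$. Its first and second derivatives in $x$ solve
\[
  \dot J=\nabla b(\Phi)J,\quad J_s=I,\qquad
  \dot H=\nabla b(\Phi)H+\nabla^2b(\Phi)(J,J),\quad H_s=0.
\]
By Gronwall's inequality, for every path $z$,
\begin{equation}\label{flow}
  \|\Phi_{s,t}\|_*\le\e^{\theta_2}+\theta_3\e^{3\theta_2}\qquad\text{if }t-s\le1.
\end{equation}

The path $z$ cancels in the difference $\Delta_t=\Phi_{s,t}(x)-\Phi_{s,t}(y)$. Hence $\Delta$ is absolutely continuous, and \eqref{diss} gives $\frac{\dif}{\dif t}|\Delta_t|^2\le-2\theta_1|\Delta_t|^2+2K$. Therefore
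\[
  |\Delta_t|^2\le\e^{-2\theta_1(t-s)}|x-y|^2+\big(1-\e^{-2\theta_1(t-s)}\big)K/\theta_1.
\]
Put $R=(1+K/\theta_1)^{1/2}$ and $T=\theta_1^{-1}\log(5R)$. If $r\ge R$, two points within distance $r$ stay within distance $r$. Two points within distance $5R$ are within distance $R$ after time $T$. Consequently, for Lipschitz $f$ and $r\ge R$,
\begin{equation}\label{osc}
  \omega_r(f\circ\Phi_{s,t})\le\omega_r(f),\qquad
  \omega_r(P_tf)\le\omega_r(f),\qquad
  \omega_{5R}(P_Tf)\le\omega_R(f).
\end{equation}

\subsection{Averaging over one jump}

Fix a smooth radial probability density $\phi$ on $\R^d$ which is positive on the open unit ball and zero elsewhere. Put $\phi_r(z)=r^{-d}\phi(z/r)$.

\begin{lemma}\label{onejump}
There is a constant $a=a(d,\alpha)>0$ with the following property. For each $t>0$ one can find a random c\`adl\`ag path $Z'$, a random time $\tau\in(0,t)$ and a random scale $\rho>0$ such that
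\begin{equation}\label{rho}
  \Prob(\rho\le r)=\exp(-atr^{-\alpha}),\qquad r>0,
\end{equation}
and such that, with $G=\Phi^{Z'}_{0,\tau}$ and $F=\Phi^{Z'}_{\tau,t}$, every Lipschitz function $f$ satisfies
\begin{equation}\label{formula}
  P_tf(x)=\E\big[\big((f\circ F)*\phi_\rho\big)(G(x))\big].
\end{equation}
\end{lemma}

\begin{proof}
On $\R^d\setminus\{0\}$ the function $z\mapsto\int_0^\infty\phi_r(z)\,\alpha r^{-1-\alpha}\,\dif r$ is finite, positive, radial and homogeneous of degree $-d-\alpha$. So, for a suitable $a>0$,
\begin{equation}\label{mixture}
  \nu(\dif z)=\Big(\int_0^\infty\phi_r(z)\,a\alpha r^{-1-\alpha}\,\dif r\Big)\dif z.
\end{equation}
Take a Poisson point process $\{(\tau_i,\rho_i)\}$ on $(0,t)\times(0,\infty)$ with intensity $a\alpha r^{-1-\alpha}\,\dif s\,\dif r$. The number of points with $\rho_i>r$ is Poisson with mean $atr^{-\alpha}$. We may thus label the points so that $\rho_1>\rho_2>\cdots$, and then $\rho_1$ has the law \eqref{rho}.

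Let $U_1,U_2,\dots$ be i.i.d.\ with density $\phi$, independent of the point process. By \eqref{mixture} and the marking and mapping theorems, $\{(\tau_i,\rho_iU_i)\}$ is a Poisson point process with intensity $\dif s\,\nu(\dif z)$. Since $\nu$ is symmetric, the L\'evy--It\^o construction \cite[Sections 19--20]{Sato} needs no compensator: the limit
\[
  Z_s=\lim_{n\to\infty}\sum_{i:\ |\rho_iU_i|>1/n}\rho_iU_i\one_{\{\tau_i\le s\}}
\]
exists almost surely, uniformly in $s\in[0,t]$, and has the law of our stable process. We may use this version to compute $P_t$.

Let $Z'$ be the same limit with the term $i=1$ left out, and write $(\tau,\rho,U)=(\tau_1,\rho_1,U_1)$. Then $Z_s=Z'_s+\rho U\one_{\{s\ge\tau\}}$, and $U$ is independent of $(Z',\tau,\rho)$. Solving \eqref{SDE} first on $[0,\tau]$ and then on $[\tau,t]$ gives
\[
  X^x_t=F\big(G(x)+\rho U\big).
\]
Apply $f$ and integrate over $U$ first. As $\phi$ is even, the result is \eqref{formula}.
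\end{proof}

\subsection{Proof of Lemma \ref{regular}}

Below, $f$ and $g$ are real Lipschitz functions. By \eqref{rho}, $at\rho^{-\alpha}$ is a standard exponential variable, so $\E\rho^{-j}\le Ct^{-j/\alpha}$ for $j=1,2$.

\smallskip\noindent
\textbf{Step 1: Smoothing.} For $j=1,2$ the function $\nabla^j\phi_r$ has integral zero, and so
\[
  \nabla^j(g*\phi_r)(y)=\int_{|z|\le r}[g(y-z)-g(y)]\,\nabla^j\phi_r(z)\,\dif z.
\]
It follows that $\|g*\phi_r\|_*\le C(r^{-1}+r^{-2})\,\omega_r(g)$. Now differentiate \eqref{formula}, using the chain rule and \eqref{flow} for $G$:
\begin{equation}\label{smooth}
  \|P_tf\|_*\le C\,\E\big[(\rho^{-1}+\rho^{-2})\,\omega_\rho(f\circ F)\big],\qquad 0<t\le1.
\end{equation}
If $f$ has Lipschitz constant $L$, then $\omega_\rho(f\circ F)\le CL\rho$ by \eqref{flow}. The random variable on the right of \eqref{smooth} is therefore integrable, and it does not depend on $x$. This justifies differentiating under the expectation and shows that $P_tf\in\cD$. It also gives
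\[
  \|P_th\|_*\le C\,\E[1+\rho^{-1}]\le C(1+t^{-1/\alpha}),\qquad h\in\Lip,\ 0<t\le1,
\]
which proves the lemma for $t\le1$.

A segment of length at most $\rho$ splits into at most $1+\rho$ pieces of length at most $R$, because $R\ge1$. With \eqref{osc} this gives $\omega_\rho(f\circ F)\le(1+\rho)\,\omega_R(f)$. So \eqref{smooth} at $t=1$ also yields
\begin{equation}\label{smooth1}
  \|P_1f\|_*\le C\,\E\big[(1+\rho^{-1})^2\big]\,\omega_R(f)\le C\,\omega_R(f).
\end{equation}

\smallskip\noindent
\textbf{Step 2: Contraction.} Let $|x-y|\le R$ and $r\in[R,2R]$. On the ball of radius $r/4$ around $(x+y)/2$, both densities $\phi_r(x-\cdot)$ and $\phi_r(y-\cdot)$ are at least $r^{-d}\min_{|u|\le3/4}\phi(u)$. They thus have a common part of mass $\kappa=\kappa(d)\in(0,1)$, which cancels in $g*\phi_r(x)-g*\phi_r(y)$. The two remainders each have mass $1-\kappa$, and any two points of their supports are at most $R+2r\le5R$ apart. Hence
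\[
  \omega_R(g*\phi_r)\le(1-\kappa)\,\omega_{5R}(g),\qquad r\in[R,2R].
\]
For all other $r$ we use the trivial bound $\omega_R(g*\phi_r)\le\omega_{5R}(g)$. Take $t=1$ in \eqref{formula} and apply \eqref{osc} first to $G$ and then to $F$:
\[
  \omega_R(P_1f)\le\E\,\omega_R\big((f\circ F)*\phi_\rho\big)\le q\,\omega_{5R}(f),
  \qquad q:=1-\kappa\,\Prob(R\le\rho\le2R).
\]
By \eqref{rho}, $q<1$. Replacing $f$ by $P_Tf$ and using the last inequality of \eqref{osc}, we find
\begin{equation}\label{contract}
  \omega_R(P_{1+T}f)\le q\,\omega_R(f).
\end{equation}

Finally, let $h\in\Lip$, $t\ge1$ and $n=\lfloor(t-1)/(1+T)\rfloor$. By \eqref{smooth1}, \eqref{contract} and \eqref{osc},
\[
  \|P_th\|_*\le C\,\omega_R(P_{t-1}h)\le Cq^n\omega_R(h)\le CRq^n.
\]
This proves the lemma with $\lambda=(1+T)^{-1}\log(1/q)$.\qed

\appendix

\section{Proof of Proposition \ref{inv}}\label{app:inv}

\noindent\emph{Moments.} Put $y=x+\eta b(x)$. By \eqref{diss} and $\eta\theta_2^2\le\theta_1$,
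\begin{align*}
  V(y)^2-V(x)^2
  &\le2\eta\big(-\theta_1|x|^2+K+|b(0)||x|\big)+\eta^2\big(\theta_2|x|+|b(0)|\big)^2\\
  &\le-\theta_1\eta V(x)^2+C\eta V(x).
\end{align*}
Since $V(y)-V(x)\le(V(y)^2-V(x)^2)/(2V(x))$, we get $V(y)\le(1-\theta_1\eta/2)V(x)+C\eta$. Now \eqref{small} and Lemma~\ref{noise}, with $\eta^{2/\alpha}\le\eta$, show that
\[
  \cQ V\le(1-\theta_1\eta/2)V+C\eta,\qquad\cQ\in\{Q,\tilde Q\}.
\]
Iteration gives $\cQ^kV\le V+C\le CV$. Using this inequality for $Q$ and Lemma~\ref{drift}, both with a small step size $s$, we also have $P_sV\le(1-\theta_1s/4)V+Cs$. Iterating with $s=t/n$ and $n$ large gives $P_tV\le V+C$ for all $t>0$.

\smallskip\noindent\emph{Existence.} All three processes are Feller. Started at $0$, the time averages of their laws have $V$-integral at most $C$, so they are tight. By the Krylov--Bogoliubov theorem, any weak limit point is invariant. Its $V$-integral is at most $C$ by lower semicontinuity.

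\smallskip\noindent\emph{Uniqueness.} Let $\pi$ and $\pi'$ be invariant for $X$, and let $h\in\Lip$ be bounded. Then
\[
  \pi(h)-\pi'(h)=\iint[P_th(x)-P_th(y)]\,\pi(\dif x)\,\pi'(\dif y)\xrightarrow[t\to\infty]{}0
\]
by Lemma~\ref{regular} and bounded convergence. So $\pi=\pi'$.

Suppose next that $\pi\ne\pi'$ are invariant for $\cQ$, and let $m^+-m^-$ be the Jordan decomposition of $\pi-\pi'$. Both parts are nonzero. From $\pi-\pi'=m^+\cQ-m^-\cQ$ we get $m^\pm\le m^\pm\cQ$, and equality holds because the total masses agree. Thus $m^\pm$ has the density $z\mapsto\int p(z-x-\eta b(x))\,m^\pm(\dif x)$, where $p$ is the density of the innovation. In both schemes $p$ is positive outside a ball, and $m^\pm$ charges some bounded set. Hence both densities are positive for all large $|z|$. This contradicts the mutual singularity of $m^+$ and $m^-$.\qed

\section{Exact rates for the Ornstein--Uhlenbeck process}\label{app:OU}

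The following lower bounds are known; see \cite[Appendix B]{CDSX} for the Pareto scheme and \cite{DZ} for the stable one. We condense the Fourier computation of \cite{CDSX} by testing against $\cos\in\Lip$.

\begin{proposition}
Let $d=1$ and $b(x)=-x$. There is $c>0$ such that, for all small $\eta$,
\[
  W_1(\mu,\mu_\eta)\ge c\eta,\qquad W_1(\mu,\tilde\mu_\eta)\ge c\eta^{2/\alpha-1}.
\]
\end{proposition}

\begin{proof}
The measure $\mu$ is the law of $\int_0^\infty\e^{-s}\,\dif Z_s$. The invariant measure of either scheme is the law of $\sum_{k\ge0}(1-\eta)^k\zeta_k$, where the $\zeta_k$ are independent copies of its innovation $\zeta$. Hence $\mu(\cos)=\e^{-1/\alpha}$ and $\mu_\eta(\cos)=\e^{-\gamma_\eta}$, where
\[
  \gamma_\eta=\frac{\eta}{1-(1-\eta)^\alpha}=\frac1\alpha+\frac{\alpha-1}{2\alpha}\,\eta+O(\eta^2).
\]
This gives the first bound.

In the Pareto scheme, $\zeta$ has the law $\eta\one_{\{|z|>\delta\}}\nu(\dif z)$ with $\delta=\eta^{1/\alpha}/\sigma$. So there is $c_1>0$ such that, for $0<u\le1$ and small $\eta$,
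\[
  0\le w:=1-\E\cos(u\zeta)=\eta u^\alpha-\eta\int_{|z|\le\delta}(1-\cos uz)\,\nu(\dif z)\le\eta u^\alpha-2c_1\eta^{2/\alpha}u^2.
\]
Since $\log(1-w)\ge-w-w^2$ for $w\le1/2$, and $w^2\le\eta^2u^2$, we obtain $\log\E\cos(u\zeta)\ge-\eta u^\alpha+c_1\eta^{2/\alpha}u^2$ for small $\eta$. Summing over $u=(1-\eta)^k$, $k\ge0$, yields
\[
  \log\tilde\mu_\eta(\cos)\ge-\gamma_\eta+\tfrac12c_1\eta^{2/\alpha-1}.
\]
The second bound follows because $\gamma_\eta-1/\alpha=O(\eta)=o(\eta^{2/\alpha-1})$.
\end{proof}

\end{document}
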